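\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{\mathrel{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Ls}{Ls}

\begin{document}

\title[Holomorphic functions on Reinhardt domains]{Isomorphic classification of spaces of holomorphic functions on Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

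\begin{abstract}
The Fr\'echet spaces $\cO(D)$ of holomorphic functions on Reinhardt domains $D\su\C^n$ are compared up to linear isomorphism. For $n=2$ a complete classification is obtained. Apart from four classical spaces there are three families, each parametrized by the distribution of the support function of $\log D$. In every dimension we also classify the domains whose support function is continuous on the closure of the cone where it is finite. For general domains and $n\geq3$ no Borel criterion exists: every analytic equivalence relation is reducible to isomorphism of the spaces $\cO(D)$, with $D$ a complete Reinhardt domain of holomorphy.
\end{abstract}

\maketitle

\section{Introduction.}

For a domain $D\su\C^n$ let $\cO(D)$ be the Fr\'echet space of all holomorphic functions on $D$. The problem of deciding when two such spaces are isomorphic has accompanied the theory of nuclear spaces since its early years. Reinhardt domains are the basic test case, because the monomials form a basis of $\cO(D)$. All bounded complete Reinhardt domains in $\C^n$ give the same space as the polydisc; this goes back to Aizenberg and Mityagin \cite{AM}, see also \cite{Rol}. Unbounded domains behave differently. Zakharyuta \cite{Z77} found a necessary condition for isomorphism, in terms of the measure of the set where the support function of $\log D$ is large but finite, and obtained a continuum of pairwise non-isomorphic spaces; see the survey \cite{Z96}. Sufficient conditions were given by Chalov and Zakharyuta \cite{CZ}, and further invariants by Chalov \cite{Ch}. To our knowledge, no necessary and sufficient condition covering all Reinhardt domains was known, even in $\C^2$.

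In this paper the classification problem is solved for $n=2$, and it is shown that for $n\geq 3$ it has no solution of the same kind. Let $\Gamma\su\R^n$ be the cone of exponents of the monomials on $D$ and let $h(\xi)=\log\sup_D|z^\xi|$ for $\xi\in\Gamma$. Put $\Pi=\{h<\infty\}$. Let $w(\lambda)$ be the measure of the set of unit vectors at which $\lambda<h\leq2\lambda$, and let $J$ be the set of finite values taken by $h$ at the unit vectors in the closure of $\Gamma\setminus\ov\Pi$. We call $D$ \textit{regular} if $h\colon\ov\Pi\setminus\{0\}\to(0,\infty]$ is continuous; see Section 2 for the normalization and for examples. Every Reinhardt domain in $\C^2$ is regular. For regular domains $D,D'\su\C^n$ it is shown in Theorem \ref{T.class} that $\cO(D)$ is isomorphic to $\cO(D')$ precisely when the following four conditions hold.
\begin{itemize}
\item[\rm (i)] Both or neither of $\Pi$, $\Pi'$ have interior points.
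\item[\rm (ii)] Both or neither of $\Pi\su\Gamma$, $\Pi'\su\Gamma'$ are dense.
\item[\rm (iii)] The sets $\log J$ and $\log J'$ are both empty, or are at finite Hausdorff distance from each other.
\item[\rm (iv)] There are $a,b\geq1$ with $w(a\lambda)\leq bw'(\lambda)$ and $w'(a\lambda)\leq bw(\lambda)$ for all large $\lambda$.
\end{itemize}
The theorem also determines when one space is isomorphic to a complemented subspace of the other. The resulting list of spaces for $n=2$ is given in Corollary \ref{C.two}. If $h$ is continuous on the whole unit sphere of $\Gamma$, then $\cO(D)$ is a power K\"othe space of the second type. In that case Theorem \ref{T.class} overlaps with \cite{Ch,CZ,Z77}, and no priority is claimed for the cases treated there.

Section 5 deals with $n\geq3$. Every analytic equivalence relation is reduced in Theorem \ref{T.wild} to isomorphism of the spaces $\cO(D)$, using a family of complete Reinhardt domains of holomorphy which pairwise satisfy (i)--(iv). Thus regularity cannot be omitted above. We give no criterion for non-regular domains, and this result shows that no Borel criterion exists.

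The invariants come from a single volume inequality, proved in Section 2. It is in the spirit of the multirectangular invariants of \cite{Ch,CTZ} and of Dragilev's comparison of bases in nuclear spaces \cite{Dr}. The isomorphisms are constructed in Section 3, where we follow Mityagin \cite{Mi} in combining Hall's theorem with the Cantor--Bernstein construction.

\section{Linear topological invariants of $\cO(D)$}

Throughout, $n\geq2$ and $|\xi|:=\sum_j|\xi_j|$. Lebesgue measure on $\R^n$ is denoted by $\vol$. The letter $C$ denotes positive constants which may change from line to line.

A \textit{Reinhardt domain} is a connected open set $D\su\C^n$ which is invariant under rotations of the individual coordinates. After a dilation we may, and always do, assume that $(1,\ldots,1)\in D$. Define $\log D:=\{x\in\R^n\colon(e^{x_1},\ldots,e^{x_n})\in D\}$ and
\[
\Gamma:=\{\xi\in\R^n\colon \xi_j\geq0\text{ whenever }D\text{ meets }\{z_j=0\}\},
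\]
together with $\Lambda:=\Gamma\cap\Z^n$ and $\Sigma:=\{\theta\in\Gamma\colon|\theta|=1\}$. The cubes $Q_\alpha:=\alpha+[0,1]^n$, for $\alpha\in\Lambda$, tile $\Gamma$. The set $\Sigma$ is a finite union of simplices. It carries the measure $m$ determined by the polar formula $d\xi=r^{n-1}dr\,dm(\theta)$, which on each simplex is a multiple of Lebesgue measure. The \textit{support function}
\[
h(\xi):=\sup_{x\in\log D}\langle x,\xi\rangle,\quad \xi\in\Gamma,
\]
is convex, positively homogeneous and lower semicontinuous, with $\min_\Sigma h>0$. Set
\begin{gather*}
\Pi:=\{\xi\in\Gamma\colon h(\xi)<\infty\},\qquad E:=\Gamma\setminus\ov\Pi,\qquad J:=h(\Sigma\cap\Pi\cap\ov E),\\
w(\lambda):=m\{\theta\in\Sigma\colon\lambda<h(\theta)\leq2\lambda\}.
\end{gather*}
Since $\Pi$ is convex, $\ov\Pi\setminus\Pi$ is a null set, and $\vol\Pi>0$ if and only if $\Pi$ has interior points. The domain $D$ is \textit{regular} if $h\colon\Sigma\cap\ov\Pi\to(0,\infty]$ is continuous. Objects belonging to a second domain $D'$ carry a prime.

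\begin{remark}\label{R.reg}\rm
A lower semicontinuous convex function is continuous, in the extended sense, on each closed segment on whose relative interior it is finite. It is also continuous on each polytope on which it is finite; see \cite[Corollary 7.5.1, Theorem 10.2]{Roc}. Hence $D$ is regular if $n=2$, or if $\Pi$ is a polyhedral cone, or if $\Sigma\cap\Pi$ is open in $\Sigma$.
\end{remark}

\begin{lemma}\label{L.mono}
There are $c,\lambda_0>0$ such that $w(K\lambda)\leq cKw(\lambda)$ for all $K\geq1$ and $\lambda\geq\lambda_0$.
\end{lemma}

\begin{proof}
It suffices to treat the contribution to $w$ of one simplex $\Delta$ of $\Sigma$ with $m(\Delta\cap\Pi)>0$. Put $V(\lambda):=m(\Delta\cap\{h\leq\lambda\})$ and choose $\lambda_0$ with $V(\lambda_0)>0$. By the Brunn--Minkowski inequality, $V^{1/(n-1)}$ is concave on $[\lambda_0,\infty)$. So its increment over $[K\lambda,2K\lambda]$ is at most $K$ times its increment over $[\lambda,2\lambda]$. The increments of $V$ and $V^{1/(n-1)}$ are comparable, since $V$ lies between two positive constants on $[\lambda_0,\infty)$.
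\end{proof}

Choose compact convex sets $K_p$, $p\geq1$, which exhaust the convex hull of $\log D$, with $0\in K_1$ and $K_p\su{\rm int}\,K_{p+1}$. Their support functions $h_p$ are Lipschitz and, for suitable $\ve_p>0$, satisfy
\begin{equation}\label{e.gap}
0\leq h_p\uparrow h,\qquad h_{p+1}(\xi)-h_p(\xi)\geq\ve_p|\xi|,\quad\xi\in\Gamma.
\end{equation}
Each $f\in\cO(D)$ has a unique, locally uniformly convergent Laurent expansion $\sum_{\alpha\in\Lambda}c_\alpha z^\alpha$; see \cite[Chapter 1]{JP}. Every $K_p$ lies in the convex hull of a finite subset of $\log D$, so Cauchy's inequalities bound $\sup_\alpha|c_\alpha|e^{h_p(\alpha)}$ by the supremum of $|f|$ on finitely many tori in $D$. Conversely, each point of $D$ has a neighbourhood which is a compact product of discs and annuli in $D$. On it, $|z^\alpha|\leq e^{h_p(\alpha)}$ for some $p$ and all $\alpha\in\Lambda$. In view of \eqref{e.gap}, $\cO(D)$ is therefore the K\"othe space defined by the norms
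\[
\|f\|_p:=\sum_{\alpha\in\Lambda}|c_\alpha|e^{h_p(\alpha)},\quad p\geq1.
\]

Suppose now that $\cO(D)$ is isomorphic to a complemented subspace of $\cO(D')$. Then there are continuous linear maps $T\colon\cO(D)\to\cO(D')$ and $U\colon\cO(D')\to\cO(D)$ with $UT=I$. After passing to subsequences of the two exhaustions, their matrices satisfy
\begin{equation}\label{e.matrix}
|T_{\beta\alpha}|\leq C_pe^{h_{p+1}(\alpha)-h'_p(\beta)},\qquad
|U_{\alpha\beta}|\leq C_pe^{h'_{p+1}(\beta)-h_p(\alpha)},\quad p\geq1.
\end{equation}
Given a non-empty compact set $A\su\Gamma$ and a continuous function $\gamma\colon A\to\R$, put $a_p:=\min_A(h_p-\gamma)$ and $b_p:=\max_A(h_p-\gamma)$. Let $Y(A,\gamma)$ consist of those $\eta\in\Gamma'$ for which there is $t\in\R$ with
\begin{equation}\label{e.Y}
a_p\leq h'_{p+1}(\eta)+t\quad\text{and}\quad h'_p(\eta)+t\leq b_{p+1},\qquad p\geq1.
\end{equation}
These inequalities imply that
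\begin{equation}\label{e.bounds}
\ve_2'|\eta|\leq b_4-a_1,\qquad h_4'(\eta)-h_1'(\eta)\geq a_3-b_2,\qquad a_1-h_2'(\eta)\leq t\leq b_2.
\end{equation}
By compactness of $A$ we have $a_p\uparrow\min_A(h-\gamma)$, and so they also imply that
\begin{equation}\label{e.limit}
\min_A(h-\gamma)\leq h'(\eta)+t\leq\sup_A(h-\gamma).
\end{equation}

\begin{lemma}\label{L.vol}
Let $D\su\C^n$ and $D'\su\C^{n'}$, with $n'\leq n$, and let $T,U$ be as above. Then $n'=n$. Moreover, each set $Y(A,\gamma)$ is non-empty and compact, and $\vol A\leq\vol Y(A,\gamma)$.
\end{lemma}

\begin{proof}
The continuous functions
\[
\phi_P(\eta):=\min_{p,q\leq P}\big(h'_{p+1}(\eta)-a_p-h'_q(\eta)+b_{q+1}\big),\quad\eta\in\Gamma',
\]
decrease with $P$, and $Y:=Y(A,\gamma)=\bigcap_P\{\phi_P\geq0\}$. Since $\phi_3(\eta)\leq b_4-a_1-\ve_2'|\eta|$, the set $Y$ is compact. Let $V$ be a bounded open set containing $Y$, with $V:=\emptyset$ if $Y=\emptyset$. By compactness and the bound for $\phi_3$, there are $P$ and $\ve>0$ such that $\phi_P(\eta)\leq-\ve(1+|\eta|)$ on $\Gamma'\setminus V$.

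For $N\geq1$ let $I_N\neq\emptyset$ be the set of $\alpha\in\Lambda$ for which $Q_\alpha$ meets $NA$. Then $N^n\vol A\leq\#I_N\leq CN^n$. For $\alpha\in I_N$ choose $\xi_\alpha\in A$ with $N\xi_\alpha\in Q_\alpha$ and put $\gamma_\alpha:=N\gamma(\xi_\alpha)$. As the $h_p$ are Lipschitz,
\[
Na_p-C\leq h_p(\alpha)-\gamma_\alpha\leq Nb_p+C,\qquad p\leq P+1.
\]
Hence \eqref{e.matrix} yields, for $\alpha,\tilde\alpha\in I_N$ and $\beta\in\Lambda'\setminus NV$, that
\begin{equation}\label{e.small}
|U_{\alpha\beta}T_{\beta\tilde\alpha}|e^{\gamma_\alpha-\gamma_{\tilde\alpha}}\leq Ce^{N\phi_P(\beta/N)}\leq Ce^{-\ve N-\ve|\beta|}.
\end{equation}
Because $UT=I$, the identity matrix indexed by $I_N$ has the entries $\sum_{\beta}U_{\alpha\beta}T_{\beta\tilde\alpha}e^{\gamma_\alpha-\gamma_{\tilde\alpha}}$. Write it as $M_1+M_2$, where $M_1$ collects the terms with $\beta\in NV$. By \eqref{e.small}, $\|M_2\|\leq CN^ne^{-\ve N}<1$ for large $N$, and then $M_1$ is invertible. Accordingly,
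\[
\#I_N={\rm rank}\,M_1\leq\#(\Lambda'\cap NV)\leq N^{n'}\big(\vol\ov V+o(1)\big).
\]
In particular, $Y\neq\emptyset$. A set $A$ of positive volume shows that $n'=n$. Letting $N\to\infty$ and then shrinking $V$ to $Y$ gives the inequality.
\end{proof}

So, isomorphic spaces $\cO(D)$ come from domains of the same dimension, as is well known. From now on $D,D'\su\C^n$.

A \textit{link} from $D$ to $D'$ is a compact set $R\su\Sigma\times(\Gamma'\setminus\{0\})\times\R$ such that
\[
h(\theta)=h'(\eta)+t,\qquad(\theta,\eta,t)\in R,
\]
where both sides may be infinite. If $(\theta,\eta,t)\in R$, then $\eta$ is called a \textit{partner} of $\theta$. Finite unions of links are links.

\begin{prop}\label{P.nec}
Let $\cO(D)$ be isomorphic to a complemented subspace of $\cO(D')$. Then there is a link in which every $\theta\in\Sigma$ has a partner. Moreover, the following conditions hold.
\begin{itemize}
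\item[\rm (C1)] If $\Pi$ has interior points, then so has $\Pi'$.
\item[\rm (C2)] If $E\neq\emptyset$, then $E'\neq\emptyset$.
\item[\rm (C3)] There is $C\geq1$ such that $J'\cap[\lambda/C,C\lambda]\neq\emptyset$ for each $\lambda\in J$.
\item[\rm (C4)] There are $a,b\geq1$ such that $w(a\lambda)\leq bw'(\lambda)$ for all large $\lambda$.
\end{itemize}
\end{prop}

\begin{proof}
Let $R$ be the closed set of all $(\theta,\eta,t)\in\Sigma\times\Gamma'\times\R$ which satisfy \eqref{e.Y} for $A=\{\theta\}$ and $\gamma=0$. By \eqref{e.gap} and \eqref{e.bounds} it is bounded and $\eta\neq0$ on $R$. By \eqref{e.limit} it is a link, and Lemma \ref{L.vol} shows that every $\theta$ has a partner.

(C1). Let $A$ be a closed ball in the interior of $\Pi$, so that $h$ is bounded on $A$. Then $Y(A,0)\su\Pi'$ by \eqref{e.limit}, and so $\vol\Pi'>0$.

(C2) and (C3). Let $\theta\in\Sigma\cap E$. For small $r>0$ the set $A_r:=\{\xi\in\Gamma\colon|\xi-\theta|\leq r\}$ lies in $E$. By \eqref{e.limit}, $h'=\infty$ on $Y(A_r,0)$. This set has positive volume and hence contains some $\eta_r\in E'$, which proves (C2). The points $\eta_r$ and the corresponding numbers $t_r$ stay bounded as $r\to0$, by \eqref{e.bounds}. A cluster point provides a partner of $\theta$ in $\ov{E'}$. Since $R$ is compact, each $\theta\in\Sigma\cap\ov E$ has such a partner. If $h(\theta)<\infty$, then
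\[
h(\theta)=|\eta|\,h'(\eta/|\eta|)+t\quad\text{with}\quad h'(\eta/|\eta|)\in J'.
\]
Now $|\eta|$, $1/|\eta|$ and $|t|$ are bounded on $R$, while $h$ and $h'$ have positive lower bounds on $\Sigma$ and $\Sigma'$. This gives (C3).

(C4). For $\lambda\geq1$ consider
\[
A_\lambda:=\{r\theta\colon\theta\in\Sigma,\ \lambda<h(\theta)\leq2\lambda,\ 2\lambda\leq rh(\theta)\leq2\lambda+1\}.
\]
Here $1\leq r\leq3$, and $\vol A_\lambda\geq w(\lambda)/(2\lambda)$. Let $A\su A_\lambda$ be compact and non-empty, and take $\gamma=h_2$. Then $b_2=0$ and $a_3\geq\ve_2$, while $a_1$ and $b_4$ are bounded independently of $\lambda$ and $A$. By \eqref{e.bounds} and \eqref{e.limit} there is a constant $C_0\geq1$, independent of $\lambda$ and $A$, such that
\[
Y(A,h_2)\su\{\eta\in\Gamma'\colon 1/C_0\leq|\eta|\leq C_0,\ |h'(\eta)-2\lambda|\leq C_0\}.
\]
For $\lambda\geq C_0$, the directions $\theta'$ of the points of this last set satisfy $\lambda/C_0\leq h'(\theta')\leq3C_0\lambda$. Each ray meets the set in a segment of length at most $2C_0^2/\lambda$. Lemma \ref{L.vol}, inner regularity and Lemma \ref{L.mono} now give, for large $\lambda$,
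\[
w(\lambda)\leq C\,m'\{\lambda/C_0\leq h'\leq3C_0\lambda\}\leq Cw'\big(\lambda/(2C_0)\big).\qedhere
\]
\end{proof}

\section{Links and isomorphisms}

For a link $R$ and a compact set $A\su\Gamma$ define the compact set
\[
R[A]:=\{r\eta\colon r\geq0,\ (\theta,\eta,t)\in R,\ r\theta\in A\}\su\Gamma'.
\]
We write $D\preceq D'$ if there is a link with $\vol A\leq\vol R[A]$ for all compact $A\su\Gamma$.

\begin{prop}\label{P.hall}
If $D\preceq D'$, then $\cO(D)$ is isomorphic to a complemented subspace of $\cO(D')$. If also $D'\preceq D$, then there is an isomorphism of $\cO(D)$ onto $\cO(D')$ which maps monomials to multiples of monomials.
\end{prop}

\begin{proof}
For $\alpha\in\Lambda$ let $N(\alpha)$ be the finite set of $\beta\in\Lambda'$ for which $Q_\beta$ meets $R[Q_\alpha]$. If $I\su\Lambda$ is finite and $A:=\bigcup_{\alpha\in I}Q_\alpha$, then
\[
\#I=\vol A\leq\vol R[A]\leq\#\bigcup_{\alpha\in I}N(\alpha).
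\]
Hall's theorem for families of finite sets \cite{Ha} provides an injection $\sigma\colon\Lambda\to\Lambda'$ with $\sigma(\alpha)\in N(\alpha)$. For each $\alpha$ choose $r\geq0$ and $(\theta,\eta,t)\in R$ with $r\theta\in Q_\alpha$ and $r\eta\in Q_{\sigma(\alpha)}$, and put $t_\alpha:=rt$.

Fix $p$. At each point of $R$ we have $h_p(\theta)<h'(\eta)+t$ and $h'_p(\eta)+t<h(\theta)$, by \eqref{e.gap}. Since $R$ is compact, there is $q$ such that $h_p(\theta)<h_q'(\eta)+t$ and $h_p'(\eta)+t<h_q(\theta)$ throughout $R$. Homogeneity and the Lipschitz property then give
\[
h_p(\alpha)\leq h_q'(\sigma(\alpha))+t_\alpha+C,\qquad h_p'(\sigma(\alpha))+t_\alpha\leq h_q(\alpha)+C,\qquad\alpha\in\Lambda.
\]
So $z^\alpha\mapsto e^{t_\alpha}z^{\sigma(\alpha)}$ extends to an isomorphism onto the closed span of a set of monomials, and this span is complemented. If $\sigma'\colon\Lambda'\to\Lambda$ arises in the same way from $D'\preceq D$, then the Cantor--Bernstein construction gives a bijection $\Lambda\to\Lambda'$ which equals $\sigma$ on a subset of $\Lambda$ and $(\sigma')^{-1}$ on its complement. The two corresponding maps combine to give the required isomorphism.
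\end{proof}

For a Borel set $G\su\Sigma$ let $\widehat G:=\{r\theta\colon r>0,\ \theta\in G\}$. We say that $G$ is \textit{absorbed} (by $D'$) if for every $\delta>0$ there is a link $R$ such that
\begin{equation}\label{e.abs}
\vol(A\cap\widehat G)\leq\delta\vol R[A]\quad\text{for all compact }A\su\Gamma.
\end{equation}
Null sets and finite unions of absorbed sets are absorbed. If $\Sigma$ is absorbed, then $D\preceq D'$.

The following estimate will be used twice. Let $L,\rho>0$ and $C\geq1$. Suppose that the partners in $R$ of each $\theta\in G$ include a ball of radius $\rho$ contained in $\{L/C\leq|\eta|\leq LC\}$. Then
\begin{equation}\label{e.balls}
\vol(A\cap\widehat G)\leq\kappa\,m(G)\rho^{-n}\vol R[A],
\end{equation}
where $\kappa$ depends only on $n$ and $C$. Indeed, for $k\in\Z$ the part of $A\cap\widehat G$ where $2^k\leq|\xi|<2^{k+1}$ has volume at most $2^{(k+1)n}m(G)$. If this part is non-empty, then $R[A]$ contains a ball of radius $2^k\rho$ inside the shell $\{2^kL/C\leq|\eta|\leq2^{k+1}LC\}$. The overlap of these shells is bounded in terms of $C$, and \eqref{e.balls} follows by summation.

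\begin{lemma}\label{L.cpt}
Let $K\su\Sigma$ be compact and let $B\su\Gamma'\setminus\{0\}$ be a closed ball. Suppose that $h|_K$ and $h'|_B$ are either both identically $\infty$, or both finite and continuous. Then $K$ is absorbed.
\end{lemma}

\begin{proof}
Take all triples $(\theta,\eta,t)$ with $\theta\in K$ and $\eta\in LB$, where $t:=0$ in the first case and $t:=h(\theta)-h'(\eta)$ in the second. These form a link. Apply \eqref{e.balls} and let $L\to\infty$.
\end{proof}

The next result shows that near the boundary of an open set only a topological condition has to be checked.

\begin{lemma}\label{L.soft}
Let $G$ be open in $\Sigma$ and let $G'\neq\emptyset$ be a cone which is open in $\Gamma'\setminus\{0\}$. Assume one of the following.
\begin{itemize}
\item[\rm (a)] $h=\infty$ on $G$ and $h'=\infty$ on $G'$.
\item[\rm (b)] $h$ is bounded and continuous on $G$, and $h'$ is finite and continuous on $G'$.
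\end{itemize}
Let $Z$ be the set of all limits $(\theta,v)$ of sequences $(\theta_k,h(\theta_k))$, with $\theta_k\in G$ and $\theta\notin G$. Suppose that there is a link $R_0$ such that, for each $(\theta,v)\in Z$, there exist $(\theta,\eta,t)\in R_0$ and $\eta_k\in G'$ with $\eta_k\to\eta$ and $h'(\eta_k)+t\to v$. Then $G$ is absorbed.
\end{lemma}

\begin{proof}
In case (a) we use the convention $\infty-\infty=0$. The distance of two pairs is $|\theta-\tilde\theta|+|v-\tilde v|$. The set $Z$ is compact. If it is empty, then $G$ is compact and Lemma \ref{L.cpt} applies. Assume that $Z\neq\emptyset$ and fix $\delta>0$.

For each $i\geq1$ choose a finite $1/i$-net $Z_i\su Z$. For $z=(\theta_z,v_z)\in Z_i$ the hypothesis provides $(\theta_z,\eta_z,t_z)\in R_0$ and a closed ball $B_{i,z}\su G'$ of positive radius on which
\[
|\eta-\eta_z|\leq1/i,\qquad|h'(\eta)+t_z-v_z|\leq1/i.
\]
As $R_0$ is compact, all these balls can be taken in one shell $\{1/C\leq|\eta|\leq C\}$. Let $\kappa$ be the corresponding constant in \eqref{e.balls} and let $\rho_i$ be the least radius of the balls $B_{i,z}$, $z\in Z_i$.

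The set of $\theta\in G$ with $\dist((\theta,h(\theta)),Z)\geq1/i$ is compact. Hence there are compact sets $G_1\su G_2\su\cdots$, with union $G$, such that
\[
\kappa\,m(G\setminus G_i)\rho_i^{-n}\leq2^{-i}\delta
\]
and $(\theta,h(\theta))$ is within $2/i$ of $Z_i$ for all $\theta\in G\setminus G_i$. Let $R_i$ consist of all $(\theta,\eta,t)$ with $\theta\in G_{i+1}$ for which there is $z\in Z_i$ satisfying
\[
\dist\big((\theta,h(\theta)),z\big)\leq2/i,\qquad\eta\in B_{i,z},
\]
and $t=t_z$ in case (a), respectively $t=h(\theta)-h'(\eta)$ in case (b). Each $R_i$ is a link. On it, $|\theta-\theta_z|\leq2/i$, $|\eta-\eta_z|\leq1/i$ and $|t-t_z|\leq3/i$. Therefore $R:=\bigcup_{i\geq0}R_i$ is compact, and so it is a link.

Apply \eqref{e.balls} to each set $G_{i+1}\setminus G_i$ and sum over $i$. This shows that $R$ satisfies \eqref{e.abs} for $G\setminus G_1$. Since $G_1$ is absorbed by Lemma \ref{L.cpt}, adjoining one more link gives \eqref{e.abs} for $G$ with the constant $2\delta$.
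\end{proof}

\section{Classification for regular domains}

\begin{theorem}\label{T.class}
For regular Reinhardt domains $D,D'\su\C^n$ the following assertions are equivalent.
\begin{itemize}
\item[\rm (i)] $\cO(D)$ is isomorphic to a complemented subspace of $\cO(D')$.
\item[\rm (ii)] Conditions {\rm(C1)--(C4)} hold.
\item[\rm (iii)] $D\preceq D'$.
\end{itemize}
Moreover, $\cO(D)$ is isomorphic to $\cO(D')$ if and only if {\rm(C1)--(C4)} hold both as stated and with $D$ and $D'$ interchanged.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is Proposition \ref{P.nec} and (iii)$\Rightarrow$(i) is Proposition \ref{P.hall}. Once the equivalence is known, the final assertion also follows from Proposition \ref{P.hall}.

(ii)$\Rightarrow$(iii). It suffices to show that $\Sigma\cap E$ and $\Sigma\cap\Pi$ are absorbed.

Suppose that $E\neq\emptyset$. By (C2) we can fix $\eta_*\in E'$. Regularity ensures that $h$ and $h'$ are continuous on the compact sets $F:=\Sigma\cap\ov E\cap\ov\Pi$ and $F':=\Sigma'\cap\ov{E'}\cap\ov{\Pi'}$. So, with $C$ as in (C3),
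\begin{align*}
R_0:={}&\{(\theta,r\theta',0)\colon\theta\in F,\ \theta'\in F',\ 1/C\leq r\leq C,\ h(\theta)=rh'(\theta')\}\\
&\cup\{(\theta,\eta_*,0)\colon\theta\in F,\ h(\theta)=\infty\}
\end{align*}
is a link. By (C3) every $\theta\in F$ has a partner in $\ov{E'}$. Since $F$ is the boundary of $\Sigma\cap E$ in $\Sigma$, Lemma \ref{L.soft}(a) with $G'=E'$ shows that $\Sigma\cap E$ is absorbed.

If $\Pi$ has no interior points, then $\Sigma\cap\Pi$ is a null set. Otherwise, by (C1), there is a closed ball in the interior of $\Pi'$, and $h'$ is continuous on it. By regularity and Lemma \ref{L.cpt}, each compact set $\{\theta\in\Sigma\colon h(\theta)\leq\lambda\}$ is absorbed. It remains to find, for a given $\delta>0$, an integer $k_0$ and a link which satisfies \eqref{e.abs} for $G:=\{\theta\in\Sigma\colon2^{k_0}<h(\theta)<\infty\}$.

Let $L\geq1$ be an integer with $2^L\geq a$. By (C4) and Lemma \ref{L.mono} for $D'$ there is $k_0=k_0(L)$ such that
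\begin{equation}\label{e.dyadic}
w(2^k)\leq bc\,2^Lw'(2^{k-L}),\qquad k\geq k_0.
\end{equation}
By regularity,
\[
R:=\{(\theta,r\theta',0)\colon\theta\in\Sigma\cap\ov\Pi,\ \theta'\in\Sigma'\cap\ov{\Pi'},\ 1\leq r\leq2^{L+1},\ h(\theta)=rh'(\theta')\}
\]
is a link. On $\Pi\setminus\{0\}$ use the coordinates $\xi=y\theta/h(\theta)$, in which $d\xi=y^{n-1}dy\,h(\theta)^{-n}dm(\theta)$, and similarly on $\Pi'\setminus\{0\}$. Fix a compact set $A\su\Gamma$ and $y>0$. Let $\mathcal K$ be the set of $k\geq k_0$ such that $y\theta/h(\theta)\in A$ for some $\theta$ with $2^k<h(\theta)\leq2^{k+1}$. The slice of $A\cap\widehat G$ at $y$ has $h^{-n}dm$-measure at most
\[
\sum_{k\in\mathcal K}2^{-kn}w(2^k).
\]
For $k\in\mathcal K$, the set $R[A]$ contains $y\theta'/h'(\theta')$ whenever $2^{k-L}<h'(\theta')\leq2^{k-L+1}$. So the slice of $R[A]\cap\Pi'$ at $y$ has $(h')^{-n}dm'$-measure at least
\[
\sum_{k\in\mathcal K}2^{-(k-L+1)n}w'(2^{k-L}).
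\]
By \eqref{e.dyadic} and integration in $y$ we obtain
\[
\vol(A\cap\widehat G)\leq bc\,2^n2^{-L(n-1)}\vol R[A].
\]
As $n\geq2$, the constant is less than $\delta$ for large $L$.
\end{proof}

Let $\D$ be the open unit disc and $\D^*:=\D\setminus\{0\}$. For $n=2$ and $\Pi$ not closed, we say that $D$ has \textit{type} I if $E=\emptyset$, \textit{type} II if $E\neq\emptyset$ and $J=\emptyset$, and \textit{type} III if $J\neq\emptyset$.

\begin{corollary}\label{C.two}
Let $D,D'$ be arbitrary Reinhardt domains in $\C^2$.
\begin{itemize}
\item[\rm (i)] If $\Pi$ is closed, then $\cO(D)$ is isomorphic to exactly one of
\[
\cO(\C^2),\qquad\cO(\D\times\C),\qquad\cO(\D^2),\qquad\cO(\D\times\D^*).
\]
These occur, respectively, when $\Pi=\{0\}$, when $\Pi$ is a ray or a line, when $\Pi=\Gamma$, and in all other cases.
\item[\rm (ii)] If $\Pi$ is not closed, then $\cO(D)$ is isomorphic to $\cO(D')$ if and only if $\Pi'$ is not closed, the two domains have the same type, and there are $a,b\geq1$ with $w(a\lambda)\leq bw'(\lambda)$ and $w'(a\lambda)\leq bw(\lambda)$ for all large $\lambda$.
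\end{itemize}
\end{corollary}

\begin{proof}
Both domains are regular by Remark \ref{R.reg}. The set $J$ has at most two elements, so (C3) only says that $J\neq\emptyset$ implies $J'\neq\emptyset$.

If $\Pi$ is closed, then $h$ is bounded on $\Sigma\cap\Pi$ and so $w$ vanishes eventually. As $\Sigma$ is connected, $J=\emptyset$ precisely when $\Pi=\{0\}$ or $\Pi=\Gamma$. Hence (C1)--(C3) separate exactly the four cases in (i), and the four given domains represent them.

If $\Pi$ is not closed, then it has interior points and $h$ tends to $\infty$ at an endpoint of the arc $\Sigma\cap\ov\Pi$. So $w(\lambda)>0$ for all large $\lambda$. In both cases the claim follows from Theorem \ref{T.class}. By Lemma \ref{L.mono} the same constants $a,b$ can be used in both directions.
\end{proof}

\begin{remark}\rm
(i) Each type contains many spaces. Let $\rho>0$ be non-increasing on $[1,\infty)$ with integral $1/4$, and let $H\colon(0,1/4]\to[1,\infty)$ be the inverse of $\lambda\mapsto\int_\lambda^\infty\rho$. Extend $H$ by $1$ to the right and by $\infty$ to the left. Consider on $[0,1]$ the functions $H(x)$ and $H(x-1/4)$, and the function which equals $H$ on $[0,3/4]$ and $\infty$ elsewhere. They are convex and lower semicontinuous, and so each has the form $h(x,1-x)$ for a complete Reinhardt domain. These domains have types I, II and III, respectively, and $w(\lambda)=\int_\lambda^{2\lambda}\rho$ for $\lambda\geq1$.

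(ii) The order of decay of $m\{\lambda<h<\infty\}$ does not determine $\cO(D)$, even within one type. With $\lambda_k:=2^{2^k}$, take suitable multiples of
\[
\rho_1(\lambda):=\frac{1}{\lambda\log^2(2\lambda)},\qquad\rho_2:=\sum_{k\geq1}2^{-k}\lambda_k^{-1}\chi_{[1,\lambda_k]}.
\]
Both tails $\int_\lambda^\infty\rho_j$ are comparable to $1/\log\lambda$. But $w_1(a\lambda)$ is comparable to $1/\log^2\lambda$ for each fixed $a$, whereas $w_2(\lambda)\leq C\lambda^{-1/3}$ for $\lambda=\lambda_k^{3/4}$. So (C4) fails.
\end{remark}

\section{Complexity of the classification for $n\geq3$}

Put $\omega:=\{0,1,2,\ldots\}$ and write $x|l$ for the first $l$ terms of a sequence $x$. An equivalence relation $\cE$ on the Cantor space $2^\omega$ is \textit{analytic} if it is an analytic subset of $2^\omega\times2^\omega$. By the normal form theorem of Louveau and Rosendal \cite[Theorem 2.4]{LR}, for each such relation there is a tree $S$ on $2\times2\times\omega$ with the following properties.
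\begin{itemize}
\item[\rm (S1)] $x\cE y$ if and only if there is $d\in\omega^\omega$ with $(x|l,y|l,d|l)\in S$ for all $l$.
\item[\rm (S2)] $(u,u,s)\in S$ whenever $u$ and $s$ have the same length.
\item[\rm (S3)] If $(u_1,u_2,s)\in S$ and $(u_2,u_3,\tilde s)\in S$, then $(u_1,u_3,s+\tilde s)\in S$.
\end{itemize}
As in \cite{FLR}, we shall use (S3) to construct isomorphisms and recover only an infinite branch from a given isomorphism.

\begin{theorem}\label{T.wild}
Let $n\geq3$ and let $\cE$ be an analytic equivalence relation on $2^\omega$. There is an open subset of $2^\omega\times\C^n$ whose sections $D_x$, for $x\in2^\omega$, are complete Reinhardt domains of holomorphy and for which the following assertions are equivalent.
\begin{itemize}
\item[\rm (i)] $x\cE y$.
\item[\rm (ii)] $\cO(D_x)$ is isomorphic to $\cO(D_y)$.
\item[\rm (iii)] $\cO(D_x)$ is isomorphic to a complemented subspace of $\cO(D_y)$.
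\end{itemize}
\end{theorem}

\begin{proof}
We first construct the domains. Let $X$ be the set of all finite or infinite sequences $\tau=(u,s)$ with terms in $2\times\omega$. For finite $\tau$ let $[\tau]\su X$ be the set of its extensions, including $\tau$. Give $X$ the topology generated by the sets $[\tau]$ and their complements. Identifying a sequence with the set of its finite initial segments exhibits $X$ as a closed subset of a Cantor cube. So $X$ is compact, metrizable and zero-dimensional.

Let $\Sigma$ be the standard simplex in $\R^n$. Let $B$ be a closed $(n-1)$-dimensional Euclidean ball in the relative interior of $\Sigma$, of diameter at most $1$ for $|\cdot|$, with relative interior $B^\circ$ and boundary $\partial B$. Since $n\geq3$, we may identify $X$ with a compact nowhere dense subset of $\partial B$.

Enumerate the finite binary sequences by an injection $j\colon2^{<\omega}\to\omega$ in which shorter sequences come first. Put $\ve(u):=\exp(-2^{j(u)})$ and $V:=\{2-\ve(u)\colon u\in2^{<\omega}\}$. The only accumulation point of $V$ is $2$. For $x\in2^\omega$ define the tree
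\[
\cT_x:=\{(u,s)\colon (u,x|l,s)\in S,\text{ where }l\text{ is the length of }u\}\su X.
\]
Its union $X_x$ with its set of infinite branches is closed in $X$. Define $g_x\colon\partial B\to[1,2]$ by
\[
g_x(u,s):=2-\ve(u)\ \text{ for }(u,s)\in\cT_x,\qquad g_x:=2\ \text{ on }\partial B\setminus\cT_x.
\]
For $a<2$ the set $\{g_x\leq a\}$ is a subtree of bounded height, and hence is closed. It depends on only finitely many terms of $x$. So $(x,\theta)\mapsto g_x(\theta)$ is lower semicontinuous. As $\partial B$ is compact, the sets
\[
D_x:=\{z\in\C^n\colon|z_1|^{\theta_1}\cdots|z_n|^{\theta_n}<e^{g_x(\theta)}\text{ for all }\theta\in\partial B\}
\]
are the sections of an open subset of $2^\omega\times\C^n$. They contain $(1,\ldots,1)$ and are complete and logarithmically convex, so they are domains of holomorphy.

The support function $h^x$ of $D_x$ satisfies
\begin{equation}\label{e.hx}
h^x=\infty\ \text{ on }\Sigma\setminus B,\qquad h^x\leq2\ \text{ on }B,\qquad h^x=g_x\ \text{ on }\partial B.
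\end{equation}
The first assertion follows by separating a point from $B$. The second follows by convexity from $h^x\leq g_x$ on $\partial B$. For the third, let $\theta\in\partial B$ and $a<g_x(\theta)$. Choose an affine function $\ell$ which vanishes at $\theta$ and is positive on $B\setminus\{\theta\}$. By lower semicontinuity, $a-N\ell<g_x$ on $\partial B$ for large $N$. An affine function on $\Sigma$ is the restriction of a linear function, so $a-N\ell$ defines a point of $\log D_x$ and $h^x(\theta)\geq a$.

Two consequences of \eqref{e.hx} are needed.
\begin{itemize}
\item[\rm (P1)] All discontinuities of $h^x|_B$ belong to $\cT_x$.
\item[\rm (P2)] The cluster values of $h^x|_{B^\circ}$ at $\theta\in\partial B$ form the interval $[g_x(\theta),2]$.
\end{itemize}
Indeed, $h^x$ is continuous on $B^\circ$ by convexity. Its restriction to $B$ is continuous wherever it takes its maximum $2$, by lower semicontinuity. This gives (P1). All cluster values at $\theta$ lie in $[g_x(\theta),2]$. Both endpoints occur, because the radial limits of $h^x$ are given by $g_x$ and $\partial B\setminus X$ is dense in $\partial B$. Since $B^\circ$ is convex, the intermediate value theorem gives (P2).

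(i)$\Rightarrow$(ii). By symmetry and Proposition \ref{P.hall} it suffices to show that $D_x\preceq D_y$. Choose $d$ as in (S1) and define $f\colon X\to X$ by adding $d$ termwise to the second component. Then $f$ is continuous. By (S3) it maps $\cT_x$ into $\cT_y$, and so $g_y\circ f=g_x$ on $X_x$.

For $i\geq1$ choose a finite $1/i$-net $P_i\su\partial B\setminus X$ of $\partial B$. Let $R_i$ consist of all $(\theta,\theta',0)$ with $\theta\in\partial B$ and $\theta'\in P_i$ such that $\dist(\theta,X_x)\geq1/(i+1)$ and
\[
|\theta-\tau|\leq1/i,\quad|\theta'-f(\tau)|\leq1/i\quad\text{for some }\tau\in X_x.
\]
Each $R_i$ is compact, and $g_x(\theta)=g_y(\theta')=2$ on it. As $i\to\infty$, the sets $R_i$ accumulate only at $\{(\tau,f(\tau),0)\colon\tau\in X_x\}$. The union $R_0$ of this set and of all the $R_i$ is therefore a link. In it, every $\theta\in\partial B$ has a partner $\theta'\in\partial B$ with $t=0$ and $g_y(\theta')=g_x(\theta)$.

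Lemma \ref{L.soft}(a), with $G'$ the cone over $\Sigma\setminus B$, now shows that $\Sigma\setminus B$ is absorbed by $D_y$. By (P2) and Lemma \ref{L.soft}(b), with $G'$ the cone over $B^\circ$, so is $B^\circ$. Since $m(\partial B)=0$, it follows that $D_x\preceq D_y$.

(ii)$\Rightarrow$(iii). This is clear.

(iii)$\Rightarrow$(i). By Proposition \ref{P.nec} there is a link $R$ from $D_x$ to $D_y$ in which every $\theta\in\Sigma$ has a partner. For $s\in\omega^l$ put $\theta_s:=(x|l,s)$, which belongs to $\cT_x$ by (S2). Write $si$ for the sequence $s$ followed by $i$. Then $\theta_{si}\to\theta_s$ as $i\to\infty$.

Consider the families $(F_s)_{s\in\omega^{<\omega}}$ of non-empty compact subsets of $R$ such that all points of $F_s$ have first coordinate $\theta_s$ and
\[
\Ls_iF_{si}:=\bigcap_{k}\ov{\bigcup_{i\geq k}F_{si}}\su F_s\quad\text{for all }s.
\]
The full fibres of $R$ form such a family. By compactness and Zorn's lemma there is a minimal one. The sets $\Ls_iF_{si}$ again form such a family, and so minimality yields
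\begin{equation}\label{e.Ls}
F_s=\Ls_iF_{si},\qquad s\in\omega^{<\omega}.
\end{equation}

The claim is that, for $s\in\omega^l$, every point of $F_s$ has the form $(\theta_s,\tau,0)$, where $\tau\in\cT_y$ has first component $x|l$. Write the point as $(\theta_s,c\theta',t)$, with $c>0$ and $\theta'\in\Sigma$. Then
\[
h^y(\theta')=\frac{2-t-\ve(x|l)}{c}
\]
is finite, so that $\theta'\in B$. By \eqref{e.Ls} the point is a limit of points $(\theta_{si_k},c_k\theta_k',t_k)\in F_{si_k}$. Here $\theta'_k\in B$ and $\theta_k'\to\theta'$, whereas
\[
h^y(\theta_k')\longrightarrow\frac{2-t-\ve(x|(l+1))}{c}>h^y(\theta').
\]
By (P1), $\theta'\in\cT_y$, and hence $(2-t-\ve(x|l))/c\in V$.

This applies to the points of every set of the family. For each $r\geq l$, repeated use of \eqref{e.Ls} shows that our point is a limit of points of sets $F_{\tilde s}$ with $\tilde s$ of length $r$. Consequently,
\[
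\frac{2-t-\ve(x|r)}{c}\in V\cup\{2\},\qquad r\geq l.
\]
These numbers increase strictly with $r$, so they lie in $V$ and converge to $2$. It follows that $(2-t)/c=2$ and that $\ve(x|r)/c=\ve(u_r)$ for suitable $u_r$. That is,
\[
\log c=2^{j(u_r)}-2^{j(x|r)},\qquad r\geq l.
\]
A non-zero number has at most one representation as a difference of two powers of $2$. Hence $c=1$ and $t=0$. Thus $g_y(\theta')=2-\ve(x|l)$, which proves the claim.

Start with a point $(\theta_\emptyset,\tau_0,0)\in F_\emptyset$. Suppose that $(\theta_s,\tau_l,0)\in F_s$ has been chosen, with $s\in\omega^l$. The set $[\tau_l]$ is open in $X$. By \eqref{e.Ls} and the claim, some $F_{si}$ contains a point $(\theta_{si},\tau_{l+1},0)$ with $\tau_{l+1}\in[\tau_l]$. The nodes $\tau_l$ form an infinite branch of $\cT_y$ whose first component is $x$. By (S1), $x\cE y$.
\end{proof}

\begin{remark}\rm
All the domains $D_x$ have the same cones $\Gamma$ and $\Pi$. Their sets $J$ are non-empty subsets of $[1,2]$, and $w(\lambda)=0$ for $\lambda\geq2$. So every pair of them satisfies (C1)--(C4), and regularity cannot be omitted from Theorem \ref{T.class}. Moreover, there exist analytic equivalence relations which are not Borel. For such a relation the set
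\[
\{(x,y)\colon\cO(D_x)\text{ is isomorphic to }\cO(D_y)\}
\]
is not Borel. Hence, for $n\geq3$, isomorphism cannot be characterized by any condition which depends in a Borel manner on the pair of domains.
\end{remark}

\end{document}
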